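\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\lsto}{\preccurlyeq}
\newcommand{\n}[1]{\left\|#1\right\|_\infty}

\title{Hydrodynamic limit of $N$-branching Markov processes:\\ general motions, optimal speed and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ particles that move on the line according to a Feller process and branch at rate one, the lowest particle being removed at each branching. B\'erard and Fr\'enais obtained the hydrodynamic limit of this system when the motion is stochastically monotone and a certain moving boundary exists. Our first result is that neither assumption is needed: the limit exists for every Feller process and every initial distribution, and it is the unique solution of a weak free boundary problem.

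We then determine the speed of convergence. For monotone motions, the Kolmogorov distance to the limit at time $t$ exceeds $\ee$ with probability at most $C\exp(-cN\e^{-t}\ee^2)$, where $C$ and $c$ are absolute constants. This is optimal in $N$, $t$ and $\ee$. Without monotonicity, the convergence can be arbitrarily slow. Finally, we identify the fluctuations of order $N^{-1/2}$ for all monotone motions, and deduce a central limit theorem for the $N$-branching Brownian motion.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a Markov process on $\R$. The $N$-branching Markov process ($N$-BMP) is made of $N$ particles following independent trajectories of $X$. Each of them splits into two at rate one, and each split is followed at once by the removal of a lowest particle. The law of the resulting configuration does not depend on how ties are broken, provided the rule does not look into the future. Without the removals, the system is an ordinary branching Markov process (BMP).

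Such models go back to Brunet and Derrida \cite{BD}. When $X$ is a Brownian motion (the $N$-BBM), the limit $N\to\infty$ was obtained in \cite{DFPS,BBP}. B\'erard and Fr\'enais \cite{BF} extended it to Feller processes satisfying two further assumptions. We remove both, and we show that one of them, stochastic monotonicity, governs the speed of convergence.

\subsection{Statement of the main results}

We write $(P_t)$ for the semigroup of $X$, $p_t(x,dy)$ for its kernel, and $\Q_x$ for its law when started from $x$. The initial particles are i.i.d.\ with an arbitrary law $\mu_0$, and $\Q=\Q_{\mu_0}$. Let $\mu^N_t$ be the empirical measure of the $N$-BMP at time $t$, and $G^N(r,t)=\mu_t^N((r,\infty))$. The assumptions of \cite{BF} are the following.
\begin{enumerate}[label=(\roman*)]
\item There is an upper semi-continuous $\g:(0,\infty)\to\R$, with $\g_0:=\limsup_{t\downarrow0}\g_t<\infty$, such that $\tau_\g=\inf\{s\geq0:X_s<\g_s\}$ is exponential with parameter $1$ under $\Q$.
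\item $X$ is a conservative Feller process, taken with c\`adl\`ag paths.
\item $X$ is stochastically monotone: $P_tf$ is non-decreasing whenever $f$ is bounded and non-decreasing.
\end{enumerate}
Under all three, Theorem 1 of \cite{BF} states that, with $G(r,t)=\Q(X_t>r\mid\tau_\g>t)$,
\begin{equation}\label{eq:BF}
\P\left(\n{G^N(\cdot,t)-G(\cdot,t)}>N^{-a}\right)\leq c_2\exp\left(-c_1N^{(1-2a)/3}\right)
\end{equation}
for $0<a<1/2$ and $t\leq T$, where $c_1,c_2$ depend on $a$ and $T$.

\emph{We assume (ii) throughout. Assumptions (i) and (iii) are in force only where stated.} To describe the limit in general, we use a measure-valued form of Atar's weak formulation \cite{Atar}. A family $(\mu_t)_{t\geq0}$ of probability measures, starting from $\mu_0$, is called a \emph{solution} if there is a probability measure $\beta$ on $\R_+\times\R$ such that, for all $t\geq0$ and all bounded Borel $f$,
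\begin{gather}
\e^{-t}\mu_t(f)=\mu_0(P_tf)-\int_{[0,t]\times\R}P_{t-s}f(x)\,\beta(ds,dx),\label{eq:duhamel}\\
\beta(\{(s,x):x>\ell_s\})=0,\qquad\text{where }\ell_s=\inf\operatorname{supp}\mu_s\in[-\infty,\infty).\label{eq:compl}
\end{gather}
Thus $\beta$ records when and where mass is removed, and no mass is removed above the left edge of the population.

\begin{theo}\label{th:general}
For every Feller process and every $\mu_0$, there is a unique solution $(\mu_t)$. Under (i), it is given by $\mu_t=\Q(X_t\in\cdot\mid\tau_\g>t)$. Let $G(r,t)=\mu_t((r,\infty))$. Then, for every $t\geq0$,
\[
\n{G^N(\cdot,t)-G(\cdot,t)}\longrightarrow0\quad\text{a.s.}
\]
More precisely, $\ee_N(t):=\n{\E G^N(\cdot,t)-G(\cdot,t)}$ tends to $0$, and for all $N$ and $\ee\in(0,1]$,
\begin{equation}\label{eq:general}
\P\left(\n{G^N(\cdot,t)-G(\cdot,t)}>\ee_N(t)+\ee\right)\leq\frac8\ee\exp\left(-\frac{N\e^{-2t}\ee^2}{16}\right).
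\end{equation}
\end{theo}

For monotone motions we obtain an inequality of Dvoretzky--Kiefer--Wolfowitz type.

\begin{theo}\label{th:dkw}
There are absolute constants $C,c>0$ such that, under (iii), for all $\mu_0$, $N\geq1$, $t\geq0$ and $\ee>0$,
\begin{equation}\label{eq:dkw}
\P\left(\n{G^N(\cdot,t)-G(\cdot,t)}>\ee\right)\leq C\exp\left(-cN\e^{-t}\ee^2\right).
\end{equation}
\end{theo}

Hence the exponent $(1-2a)/3$ in \eqref{eq:BF} can be replaced by $1-2a$, and the typical error is $O(\sqrt{\e^t/N})$, with no logarithmic factor. The approximation remains valid at times $t_N$ such that $\ln N-t_N\to\infty$. The next result shows that \eqref{eq:dkw} is optimal, and that (iii) cannot be omitted from it.

\begin{theo}\label{th:sharp}
\begin{enumerate}[label=(\alph*)]
\item Let $X$ be constant in time. For all $N\geq1$, $t\geq0$ and $\ee\in(0,1/8]$, there is a $\mu_0$ for which (i)--(iii) hold and the probability in \eqref{eq:dkw} is at least $\frac14\exp(-36N\e^{-t}\ee^2)$.
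\item There is a Feller process with the following property. For every positive sequence $a_N\to0$, there is a $\mu_0$ for which (i) holds with $\g\equiv0$ and, for every $t>0$,
\[
a_N^{-1}\n{G^N(\cdot,t)-G(\cdot,t)}\longrightarrow\infty\quad\text{a.s.}
\]
\end{enumerate}
\end{theo}

Our last result describes the error itself. Under (iii), we construct in Section \ref{sec:det} the analogue $G^b$ of $G$ for a population whose mass at time $s$ is capped by $b(s)$ instead of $1$. For bounded $h$, the limit
\begin{equation}\label{eq:D}
D_{r,t}(h)=\lim_{a\downarrow0}\frac{G^{1+ah}(r,t)-G^1(r,t)}a
\end{equation}
exists. Under (i), consider also a BMP started from one particle with law $\mu_0$, in which particles are killed when they cross $\g$ (the $\g$-BMP of \cite{BF}). Let $\chi^\g_t(r)$ be its number of particles above $r\in[-\infty,\infty)$ at time $t$.

\begin{theo}\label{th:clt}
Assume (iii), and fix $(r_1,t_1),\dots,(r_k,t_k)\in\R\times[0,T]$. There is a centred Gaussian family $(\eta_1,\dots,\eta_k,\zeta)$, where $\zeta$ is a continuous process on $[0,T]$ with $\zeta(0)=0$, such that
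\[
\left(\sqrt N\,(G^N-G)(r_j,t_j)\right)_{j\leq k}\longrightarrow\left(\eta_j+D_{r_j,t_j}(-\zeta)\right)_{j\leq k}\quad\text{in law.}
\]
\begin{enumerate}[label=(\alph*)]
\item Under (i), $(\eta,\zeta)$ has the covariance of $\big((\chi^\g_{t_j}(r_j))_{j\leq k},(\chi^\g_s(-\infty))_{s\leq T}\big)$.
\item Suppose that $X$ is a standard Brownian motion and that (i) holds with $\g$ continuous on $(0,\infty)$. Let $t>0$ and $r>\g_t$. Let $W$ be a Brownian motion started from $r$, and $\rho^*=\inf\{s<t:W_s\leq\g_{t-s}\}\wedge t$. Then
\[
D_{r,t}(h)=\E_r\big[\e^{\rho^*}h(t-\rho^*)\big]
\]
for all continuous $h$ with $h(0)=0$. At such points, the limit is therefore a centred Gaussian vector. Its variances are positive.
\end{enumerate}
\end{theo}

\subsection{Discussion}

\subsubsection{Assumptions}

Assumption (i) is an instance of the inverse first-passage time problem, for which Klump and Savov \cite{KS} give sufficient conditions. It can fail when the law of $X_t$ has atoms. Assumption (iii) holds for L\'evy processes and diffusions, but it can fail when the jumps depend on the position. For Brownian motion, a continuous boundary as in Theorem \ref{th:clt}(b) exists for every $\mu_0$ by \cite{BBP}; see \cite[Section 1]{BT} for its probabilistic interpretation. That statement is thus a central limit theorem for the $N$-BBM with an arbitrary initial law.

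The limit in Theorem \ref{th:clt} need not be Gaussian under (i)--(iii). If $X$ is constant and $\mu_0$ is uniform on $[0,1]$, then $G^N(r,t)$ is the minimum of $1$ and an average of $N$ i.i.d.\ variables. At $r=\g_t$ with $t>0$, these have mean $1$, and the limit is $\min(0,Z)$ with $Z$ Gaussian.

All our statements concern finitely many times. We do not revisit the convergence of the lowest particle \cite[Theorem 2]{BF}, and we do not claim that the prefactor or the dependence on $t$ in \eqref{eq:general} is optimal.

\subsubsection{Related works}

The proofs of the hydrodynamic limit in \cite{DFPS,bees,BF} rest on comparisons in the stochastic order, and hence on (iii). Atar \cite{Atar} dispensed with the regularity of the boundary for a class of uniformly elliptic diffusions, by introducing a removal measure and the condition \eqref{eq:compl}. His uniqueness proof uses the stochastic order too, as does the uniqueness theorem of \cite{KS}. More recent work treats other selection rules, for Brownian particles or random walks \cite{Mercer,AMW,AMS}. We know of no earlier limit theorem for the $N$-BMP with a general non-monotone motion. For its speed of convergence, \eqref{eq:BF} is the best bound we know of, even for the $N$-BBM.

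Fluctuations of the related Brownian bees have been studied non-rigorously in the physics literature \cite{MS}. Blore, Flynn and Hambly \cite{BFH} recently proved sub-Gaussian bounds and a central limit theorem for a different particle system, associated with the supercooled Stefan problem. We are not aware of an earlier central limit theorem for the $N$-BBM around its hydrodynamic limit.

Several of our tools are borrowed. Sandwiching the $N$-BMP between killed BMPs with slightly more and slightly fewer particles is the idea of \cite{BF}. Barriers in which selection acts at discrete times come from \cite{CDGP,DFPS}, where the $L^1$ contraction property of the selection step also appears. Our uniqueness proof is inspired by Loynes' argument for Root's barrier \cite{Loynes}, which is applied to the inverse first-passage problem in \cite{BEES}. The link between that problem and optimal stopping is due to Ekstr\"om and Janson \cite{EJ}.

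\subsection{Outline of the proof}

For Theorem \ref{th:general}, we replace the stochastic order by the total variation distance. Removing the lowest particle from two configurations does not increase the number of particles by which they differ, whatever the motion. This gives concentration, and concentration implies that the limit points of $\E\mu^N$ are solutions. To compare two solutions, we bound the growth of the positive part of their difference at the times when the first one removes mass further to the right, and that of the negative part at the other times. The two parts have equal mass, so neither can grow.

For Theorem \ref{th:dkw}, we use killed BMPs whose thresholds are defined on a time grid, so that (i) is not needed. Only a fraction of about $\e^{-t}$ of the lineages survives until time $t$. Using this in the moment bounds, and then chaining, gives the exponent in \eqref{eq:dkw}.

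This sandwich has a width of order $N^{-1/2}$, which is too coarse for Theorem \ref{th:clt}. We therefore let the thresholds react to the observed fluctuations of the population size, so as to keep it within $O(\ee\sqrt N)$ of $N$. The effect of this correction is the term $D_{r,t}(-\zeta)$.

\subsection{Organization of the paper}

Section \ref{sec:fbp} proves uniqueness, and Section \ref{sec:hydro} completes the proof of Theorem \ref{th:general}. The barriers are studied in Section \ref{sec:bar}. Theorems \ref{th:dkw} and \ref{th:sharp} are proved in Section \ref{sec:speed}, and Theorem \ref{th:clt} in Section \ref{sec:clt}. The appendix contains the chaining estimate. The letters $C,c$ denote positive absolute constants that may change from line to line.

\section{Study of the free boundary problem}\label{sec:fbp}

Let $(\mu_t)$ be a solution and put $\nu_t=\e^{-t}\mu_t$. Taking $f=1$ in \eqref{eq:duhamel} shows that $\beta(ds,dx)=\e^{-s}\beta_s(dx)\,ds$ for a probability kernel $(\beta_s)$. By the semigroup property,
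\begin{equation}\label{eq:restart}
\nu_t(f)=\nu_u(P_{t-u}f)-\int_u^t\e^{-s}\beta_s(P_{t-s}f)\,ds,\qquad u\leq t.
\end{equation}
The Feller property and \eqref{eq:duhamel} imply that $t\mapsto\mu_t$ is weakly continuous. Hence
\begin{equation}\label{eq:open}
O_q=\{s:\ell_s<q\}=\{s:\mu_s((-\infty,q))>0\}
\end{equation}
is open for every $q$, and $\ell$ is Borel. We use no further regularity of $\ell$, apart from the following general fact.

\begin{lemma}\label{lem:count}
For any $\ell:\R_+\to[-\infty,\infty)$ there is a countable set $S$ such that, if $s\notin S$ and $q<\ell_s$, then some sequence in $S\cap\{\ell>q\}$ decreases strictly to $s$.
\end{lemma}

\begin{proof}
For each rational $q$, put in $S$ a countable dense subset of $\{\ell>q\}$, as well as the countably many points of $\{\ell>q\}$ that are isolated from the right in this set.
\end{proof}

\begin{prop}\label{prop:unique}
There is at most one solution. Under (i), $\Q(X_t\in\cdot\mid\tau_\g>t)$ is a solution.
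\end{prop}

\begin{proof}
Under (i), let $\beta$ be the law of $(\tau_\g,X_{\tau_\g})$. Then \eqref{eq:duhamel} is the strong Markov property at $\tau_\g$. We have $X_{\tau_\g}\leq\g_{\tau_\g}$ by right-continuity of $X$ and upper semi-continuity of $\g$, and clearly $\g\leq\ell$. This gives \eqref{eq:compl}.

Now consider two solutions, with superscripts $1$ and $2$. Since $\nu^1_t$ and $\nu^2_t$ have the same mass,
\[
\Delta(t):=\sup_A\,(\nu^1_t(A)-\nu^2_t(A))=\sup_A\,(\nu^2_t(A)-\nu^1_t(A)),
\]
where $A$ ranges over the Borel sets.

\smallskip\noindent\textit{Step 1. Splitting the time axis.}
Let
\[
T_1=\{s:\ell^1_s>\ell^2_s\}\cup\{s:\ell^1_s=\ell^2_s,\ \beta^1_s(\{\ell^1_s\})\geq\beta^2_s(\{\ell^1_s\})\},
\]
and define $T_2$ symmetrically. These Borel sets cover $\R_+$. By \eqref{eq:compl}, $\beta_s^2$ is carried by $(-\infty,\ell_s^2]$ for almost every $s$. Therefore
\begin{equation}\label{eq:T1}
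\beta^2_s\leq\beta^1_s\quad\text{as measures on }[\ell^1_s,\infty),\text{ for almost every }s\in T_1.
\end{equation}

\noindent\textit{Step 2. A test function that vanishes below $\ell^1$.}
Fix $u<t$ and a Borel set $A$. Let $S$ be given by Lemma \ref{lem:count} for $\ell^1$, and let $S_n$ be finite sets increasing to $S\cap(u,t)$. For $u\leq s<t$, put
\[
\phi^n_s(x)=\Q_x\left(X_{t-s}\in A,\ X_{v-s}\geq\ell^1_v\text{ for all }v\in S_n\cap(s,t)\right).
\]
If $v<v'$ are consecutive points of $\{u\}\cup S_n\cup\{t\}$, then $\phi^n_s=P_{v'-s}g_{v'}$ for $v\leq s<v'$. Here $g_t=\1_A$, and $g_{v'}=\1_{[\ell^1_{v'},\infty)}\phi^n_{v'}$ for $v'\in S_n$. Applying \eqref{eq:restart} on each such interval and summing, we get for $i=1,2$
\[
\nu^i_t(A)=\nu^i_u(\phi^n_u)-\int_u^t\e^{-s}\beta^i_s(\phi^n_s)\,ds+\sum_{v\in S_n}\nu^i_v\left(\1_{(-\infty,\ell^1_v)}\phi^n_v\right).
\]
The last sum is zero for $i=1$ and non-negative for $i=2$. As $n\to\infty$, $\phi^n$ decreases to a function $\phi$ with values in $[0,1]$, so that
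\[
\nu^1_t(A)-\nu^2_t(A)\leq\Delta(u)+\int_u^t\e^{-s}(\beta^2_s-\beta^1_s)(\phi_s)\,ds.
\]
Let $s\in(u,t)\setminus S$ and $x<q<\ell^1_s$. There are $v_j\in S$ decreasing strictly to $s$ with $\ell^1_{v_j}>q$, while $X_{v_j-s}\to x$ almost surely under $\Q_x$. Hence $\phi_s(x)=0$. By \eqref{eq:T1}, the integrand above is non-positive for almost every $s\in T_1$, and it is always at most $1$. Taking the supremum over $A$, and then exchanging the two solutions, we obtain
\[
\Delta(t)-\Delta(u)\leq\operatorname{Leb}\big((u,t)\setminus T_i\big),\qquad i=1,2.
\]

\noindent\textit{Step 3. Conclusion.}
In particular, $\Delta(t)-t$ is non-increasing. So $\Delta$ is differentiable almost everywhere and $\Delta(t)\leq\Delta(0)+\int_0^t\Delta'$. Almost every time is a density point of $T_1$ or of $T_2$, whence $\Delta'\leq0$ almost everywhere. Since $\Delta(0)=0$, we have $\Delta\equiv0$.
\end{proof}

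\section{Hydrodynamic limit of the $N$-BMP}\label{sec:hydro}

\subsection{Concentration}

\begin{prop}\label{prop:conc}
For every Borel $f:\R\to[0,1]$ and $\ee\in(0,1]$,
\[
\P\left(|\mu^N_t(f)-\E\mu^N_t(f)|>\ee\right)\leq2\exp\left(-N\e^{-2t}\ee^2/4\right).
\]
\end{prop}

\begin{proof}
We realize the $N$-BMP as a pure jump process, by sampling the whole trajectory of a particle at its birth. A particle is a c\`adl\`ag path $w$ together with a uniform mark in $[0,1]$. Marks are almost surely distinct. At time $s$, particles are ordered by $w_s$, and ties are broken by the marks.

The state $Z_s$ is a set of $N$ particles. Initially they are i.i.d., with paths of law $\Q$. The state jumps at rate $N$. At a jump time $s$, we choose a parent $w$ uniformly. We add a child with a fresh mark, whose path follows $w$ up to time $s$ and an independent copy of $X$ afterwards. We then remove the lowest of the $N+1$ particles. This decision depends on the paths only up to time $s$, so the positions $(w_s)_{w\in Z_s}$ form an $N$-BMP.

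For two sets of equal size, let $d(z,z')=\#(z\setminus z')$. Removing the lowest element from each does not increase $d$. This is clear if the two minima coincide. If, say, $\min z<\min z'$, then $\min z\notin z'$. Its removal decreases $\#(z\setminus z')$ by one, and the removal of $\min z'$ increases it by at most one.

Run two copies of $Z$ with the same jump times. Use the same parent and the same child whenever the parent is a common particle. Then $d$ can only increase, by one, when the parents are not common, which happens at rate $d$. Consequently $u_s(z)=\E[\mu^N_t(f)\mid Z_s=z]$ satisfies
\[
|u_s(z)-u_s(z')|\leq\e^{t-s}d(z,z')/N.
\]
The martingale $M_s=u_s(Z_s)-u_0(Z_0)$ is the compensated sum of its jumps. These occur at rate $N$ and have size at most $\e^{t-s}/N$. Since $\e^y-1-y\leq y^2$ for $|y|\leq1$, the exponential supermartingale gives, for $|\lambda|\leq N\e^{-t}$,
\[
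\E[\e^{\lambda M_t}\mid Z_0]\leq\exp\left(N\int_0^t\frac{\lambda^2\e^{2(t-s)}}{N^2}\,ds\right)\leq\exp\left(\frac{\lambda^2\e^{2t}}{2N}\right).
\]
Next, $u_0(Z_0)$ is a function of $N$ independent variables with differences bounded by $\e^t/N$. By the bounded differences inequality \cite[Theorem 6.2]{BLM}, its centred Laplace transform is at most $\exp(\lambda^2\e^{2t}/(8N))$. The centred Laplace transform of $\mu^N_t(f)$ is thus at most $\exp(\lambda^2\e^{2t}/N)$. We conclude by taking $\lambda=\pm N\e^{-2t}\ee/2$.
\end{proof}

\subsection{Identification of the limit}

Let $m^N_s$ be the lowest position at time $s$, and $\beta^N(ds,dx)=\e^{-s}\,\P(m^N_s\in dx)\,ds$. If removed particles are allowed to go on moving and branching, we obtain a BMP, whose mean measure at time $t$ is $N\e^t\mu_0P_t$. Removals occur at rate $N$, and a particle removed at $(s,x)$ contributes $\e^{t-s}p_{t-s}(x,\cdot)$ to this mean. Therefore
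\begin{equation}\label{eq:mean}
\e^{-t}\,\E\mu^N_t(f)=\mu_0(P_tf)-\int_{[0,t]\times\R}P_{t-s}f(x)\,\beta^N(ds,dx).
\end{equation}
In particular, $\E\mu^N_t\leq\e^t\mu_0P_t$ as measures.

\begin{proof}[Proof of Theorem \ref{th:general}]
\textit{Step 1. Compactness.}
The descendants at time $T$ of the particles removed outside $[-K,K]$ have ancestral paths that leave $[-K,K]$. Comparing expected numbers of particles gives
\[
\beta^N\big([0,T]\times[-K,K]^c\big)\leq\Q\Big(\sup_{s\leq T}|X_s|>K\Big).
\]
The time marginal of $\beta^N$ is $\e^{-s}ds$, so $(\beta^N)$ is tight. Consider a subsequence along which $\beta^N\to\beta$ weakly, and define signed measures $\mu_t$ of total mass $1$ by \eqref{eq:duhamel}.

If $f$ is continuous and vanishes at infinity, then $(s,x)\mapsto P_{t-s}f(x)$ is continuous on $[0,t]\times\R$. Since $\beta(\{t\}\times\R)=0$, \eqref{eq:mean} gives $\E\mu^N_t(f)\to\mu_t(f)$. Thus $\mu_t$ is a probability measure. All these measures are dominated by $\e^t\mu_0P_t$, and such functions $f$ are dense in $L^1(\mu_0P_t)$. It follows that $\E\mu^N_t(A)\to\mu_t(A)$ for every Borel set $A$.

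\smallskip\noindent\textit{Step 2. The limit is a solution.}
The sets $O_q$ in \eqref{eq:open} are open, as this only used \eqref{eq:duhamel}. For $s\in O_q$, the mean of $\mu^N_s((-\infty,q))$ has a positive limit, so $\P(m^N_s\geq q)\to0$ by Proposition \ref{prop:conc}. By the portmanteau theorem and dominated convergence,
\[
\beta(O_q\times(q,\infty))\leq\liminf\beta^N(O_q\times(q,\infty))=0.
\]
Taking the union over rational $q$ gives \eqref{eq:compl}. So a solution exists. By Proposition \ref{prop:unique}, $\E\mu^N_t(A)\to\mu_t(A)$ along the whole sequence. Convergence on all open and closed half-lines implies uniform convergence of the distribution functions, so $\ee_N(t)\to0$.

\smallskip\noindent\textit{Step 3. Deviations.}
Let $k=\lceil2/\ee\rceil$. Consider the $2(k-1)\leq4/\ee$ open and closed half-lines to the right of the quantiles of $\E\mu^N_t$ of orders $j/k$, $0<j<k$. If $|\mu^N_t-\E\mu^N_t|\leq\ee/2$ on each of them, then $\n{G^N(\cdot,t)-\E G^N(\cdot,t)}\leq\ee$. Proposition \ref{prop:conc} now gives \eqref{eq:general}. Almost sure convergence follows from the Borel--Cantelli lemma.
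\end{proof}

\section{Study of the barriers}\label{sec:bar}

In this section we assume (iii). A \emph{ray} is either $\R$ or a half-line unbounded to the right. For finite measures, we write $\mu\lsto\mu'$ if $\mu(I)\leq\mu'(I)$ for every ray $I$. Configurations of particles are identified with counting measures. The mesh $\dd$ always belongs to $\{1,\frac12,\frac14,\dots\}$.

\subsection{Deterministic barriers}\label{sec:det}

\emph{Cutting} a measure at level $m$ means removing mass from the left until at most $m$ remains. This replaces $\mu(I)$ by $\min(\mu(I),m)$ for every ray $I$. Given $b:\R_+\to(0,\infty)$, define $\mu^{b,\dd}_t$ as follows. It starts from $b(0)\mu_0$, evolves according to the semigroup $\e^sP_s$, and is cut at level $b(k\dd)$ at each time $k\dd$, $k\geq1$. For $r\in[-\infty,\infty)$, put $G^{b,\dd}(r,t)=\mu^{b,\dd}_t((r,\infty))$.

We call $b$ \emph{admissible} if $b(0)=1$, $\frac12\leq b\leq2$ and $b$ is $\frac12$-Lipschitz. Then $\ln b$ is $1$-Lipschitz and $\e^{-s}b(s)$ is non-increasing, so $\mu^{b,\dd}_{k\dd}$ has mass exactly $b(k\dd)$.

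\begin{lemma}\label{lem:det}
As $\dd\downarrow0$, $G^{b,\dd}$ decreases to a limit $G^b$, which is non-decreasing, concave and positively homogeneous in $b$. The limit \eqref{eq:D} exists, and $|D_{r,t}(h)-D_{r,t}(h')|\leq\n{h-h'}$. For admissible $b$, we have $G^b(-\infty,t)=b(t)$ and
\begin{equation}\label{eq:mesh}
0\leq G^{b,\dd}-G^b\leq C\dd.
\end{equation}
\end{lemma}

\begin{proof}
For a ray $I$, we have $\mu P_s(I)=\int_0^1\mu(\{x:p_s(x,I)>y\})\,dy$. By (iii), the sets in this integral are rays or are empty. So the values of $\mu^{b,\dd}_t$ on rays are obtained from $b$ by taking positive linear combinations and minima. This gives monotonicity, concavity and homogeneity. It also shows that adding cuts decreases the result.

By concavity, the quotient in \eqref{eq:D} is monotone in $a$. We have $1+ah\leq(1+a\n{h-h'}+O(a^2))(1+ah')$ and $G^{1+ah'}\leq1+O(a)$. By monotonicity and homogeneity, the limit is finite and $1$-Lipschitz in $h$.

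If $b$ is admissible, then $\e^{-2\dd}\mu^{b,\dd}_s$ has mass at most $b(s)$ at every time $s$, so a cut at level $b(s)$ leaves it unchanged. Induction along a finer grid $\dd'$ then gives $\e^{-2\dd}\mu^{b,\dd}_s\lsto\mu^{b,\dd'}_s$. Hence $\e^{-2\dd}G^{b,\dd}\leq G^b$, and \eqref{eq:mesh} follows since $G^{b,\dd}\leq2\e$.
\end{proof}

\subsection{Stochastic barriers}

Let $b$ be admissible. Let $U_1,U_2,\dots$ be independent uniform labels, independent of $X$, and order the pairs $(X_{k\dd},U_k)$ lexicographically. These pairs have no atoms. We can therefore choose, by induction, deterministic thresholds $\theta^b_k$ such that
\[
\sigma^b=\inf\{k\dd:k\geq1,\ (X_{k\dd},U_k)<\theta^b_k\}\qquad\text{satisfies}\qquad\Q(\sigma^b>k\dd)=\e^{-k\dd}b(k\dd).
\]
We choose $\theta^b_k$ as a function of $b|_{[0,k\dd]}$. By construction, $\e^t\Q(X_t\in\cdot,\,\sigma^b>t)=\mu^{b,\dd}_t$.

The \emph{$(b,\dd)$-BMP} is a BMP in which, at each time $k\dd$, every particle receives a fresh label and is killed if it is below $\theta^b_k$. Killed particles and their descendants go on moving and branching as ghosts.

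Consider one family, started from one particle with law $\mu_0$. Let $\chi_t(r)$ be its number of living particles above $r$ at time $t$, so that $\E\chi_t(r)=G^{b,\dd}(r,t)$. Its total size $\NN_t$, ghosts included, is geometric with mean $\e^t$. In particular $\E[\NN_t(\NN_t+1)\cdots(\NN_t+p-1)]=p!\,\e^{pt}$. Given the genealogical tree, each lineage is distributed as $(X,\sigma^b)$. So if $\NN_t[A]$ counts the lineages at time $t$ that belong to an event $A$,
\begin{equation}\label{eq:moment}
\E\big[\NN_t[A]\,\NN_t^{p-1}\big]=\E[\NN_t^p]\,\Q(A)\leq p!\,\e^{pt}\,\Q(A),\qquad p\geq1.
\end{equation}
For $n$ independent families, put $Y(r,t)=\frac1n\sum_{i\leq n}\chi^i_t(r)-G^{b,\dd}(r,t)$.

\begin{prop}\label{prop:bar}
For $\ee\in(0,1]$ and $t\geq0$,
\begin{equation}\label{eq:global}
\P\Big(\sup_r|Y(r,t)|>\ee\Big)+\P\Big(\sup_{s\leq t}|Y(-\infty,s)|>\ee\Big)\leq C\exp(-cn\e^{-t}\ee^2).
\end{equation}
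If $0\leq u<u'\leq u+1$, $v\geq20(u'-u+\dd)$ and $0<\ee\leq v$, then
\begin{equation}\label{eq:local}
\P\Big(\sup_{u\leq s\leq u'}|Y(-\infty,s)-Y(-\infty,u)|>\ee\Big)\leq C\exp(-cn\e^{-u'}\ee^2/v).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:moment}, the living particles of a family at time $t$ satisfy the hypothesis of Lemma \ref{lem:chain} in the appendix, with $K=\e^t$ and $\pi=\mu^{b,\dd}_t$. The mass of $\pi$ is at most $2\e$. This bounds the first term in \eqref{eq:global}.

We turn to \eqref{eq:local}. Let $\xi^+$ and $\xi^-$ be the point processes of the times in $J=(u,u']$ at which a living particle of the family branches, respectively is killed. Then
\[
\chi_s(-\infty)-\chi_u(-\infty)=(\xi^+-\xi^-)((u,s]),
\]
and both processes have mass at most $\NN_{u'}$. Let $A\subset J$ be Borel. Since $\xi^-(A)\leq\NN_{u'}[\sigma^b\in A]$, \eqref{eq:moment} gives
\[
\E[\xi^-(A)\NN_{u'}^{p-1}]\leq p!\,\e^{(p-1)u'}\,\e^{u'}\Q(\sigma^b\in A).
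\]
Given $\NN_{u'}$, the $\NN_{u'}-1$ branching times of the Yule tree are distributed as an i.i.d.\ sample with density $\e^s/(\e^{u'}-1)$ on $[0,u']$. Given the tree, a particle that branches at time $s$ is alive with probability $\Q(\sigma^b>s)$. By the lack of memory of the geometric law,
\[
\E[(\NN_{u'}-1)\NN_{u'}^{p-1}]=(1-\e^{-u'})\,\E[\NN_{u'}(\NN_{u'}+1)^{p-1}]\leq(\e^{u'}-1)\,p!\,\e^{(p-1)u'}.
\]
These three facts give
\[
\E[\xi^+(A)\NN_{u'}^{p-1}]\leq p!\,\e^{(p-1)u'}\int_A\e^s\,\Q(\sigma^b>s)\,ds.
\]
By admissibility, $\e^{u'}\Q(\sigma^b\in J)$ and $\int_J\e^s\Q(\sigma^b>s)\,ds$ are both at most $20(u'-u+\dd)$. Lemma \ref{lem:chain}, applied to $\xi^\pm$ with $K=\e^{u'}$, proves \eqref{eq:local}.

Finally, cover $(0,t]$ by the intervals $(t-j-1,t-j]\cap(0,\infty)$, $j\geq0$. On the $j$-th one, apply \eqref{eq:local} with $v=40$ and deviation $\ee\,\e^{-j/4}/5$. These deviations add up to less than $\ee$, and $Y(-\infty,0)=0$. The second term in \eqref{eq:global} is therefore at most $\sum_{j\geq0}C\exp(-cn\e^{-t}\ee^2\e^{j/2})$. This has the required form if $n\e^{-t}\ee^2\geq1$, and \eqref{eq:global} is trivial otherwise.
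\end{proof}

\subsection{Coupling with the $N$-BMP}

The following variant of \cite[Proposition 4]{BF} allows random thresholds.

\begin{prop}\label{prop:couple}
Consider a BMP started from $n$ i.i.d.\ particles with law $\mu_0$. At each time $k\dd$, kill the particles whose position and label are below a threshold. This threshold may depend on the genealogy so far and on the positions and labels at earlier grid times, ghosts included. Let $\Y_s$ be the living configuration, and let $\mathcal T\subset[0,T]$ be finite.

There is a coupling with an $N$-BMP $\X$ such that $\X_t\lsto\Y_t$ for all $t\in\mathcal T$, on the event $\{\#\Y_s\geq N\text{ for all }s\leq T\}$. There is also a coupling such that $\Y_t\lsto\X_t$ for all $t\in\mathcal T$, on the event $\{\#\Y_s\leq N\text{ for all }s\leq T\}$.
\end{prop}

\begin{proof}
Let the two systems share $\min(n,N)$ initial positions. We construct them from one event time to the next, an event time being a branching time, a grid time or an element of $\mathcal T$.

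After each event, pair the $i$-th highest particles of $\X$ and $\Y$, for $i\leq\min(N,\#\Y)$. Give one exponential branching clock to each pair, and one to each unpaired particle or ghost, all independent. Let $s$ be the waiting time until the next event. Move a pair at $(x,y)$ by the quantile coupling of $p_s(x,\cdot)$ and $p_s(y,\cdot)$, which preserves its order by (iii). Distinct pairs and the other particles move independently. Then perform the branching, selection or killing that is due. Given the joint past, the particles within each system move and branch independently, so both marginals are correct.

In the first case, every particle of $\X$ is paired with a particle at least as high. Motion and branching preserve $\X\lsto\Y$, and so does selection in $\X$. Killing in $\Y$ does not change its $N$ highest positions, as long as $N$ particles survive.

In the second case, every particle of $\Y$ is paired with a particle at least as high. Motion, branching and killing preserve $\Y\lsto\X$. Selection cuts $\X$ at level $N$, which preserves the inequality as long as $\#\Y\leq N$.
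\end{proof}

\section{Speed of convergence}\label{sec:speed}

\begin{proof}[Proof of Theorem \ref{th:dkw}]
We may assume that $\ee\leq1$ and $N\ee\geq12$, since otherwise \eqref{eq:dkw} holds for large enough $C$. Take $b\equiv1$, and $\dd$ so small that the error in \eqref{eq:mesh} is at most $\ee/16$. Consider the $(1,\dd)$-BMPs $\Y^\pm$ with
\[
n_+=\lceil N(1+\ee/4)\rceil\quad\text{and}\quad n_-=\lfloor N(1-\ee/4)\rfloor
\]
families. By \eqref{eq:global}, outside an event of probability at most $C\exp(-cN\e^{-t}\ee^2)$,
\[
\sup_{s\leq t}\left|\frac{\#\Y^\pm_s}{n_\pm}-1\right|\leq\frac\ee8\qquad\text{and}\qquad\sup_r\left|\frac{\Y^\pm_t((r,\infty))}{n_\pm}-G^1(r,t)\right|\leq\frac\ee8.
\]
The first inequality gives $\#\Y^+_s\geq N$ and $\#\Y^-_s\leq N$ on $[0,t]$. Also $|n_\pm/N-1|\leq\ee/3$. In the first coupling of Proposition \ref{prop:couple}, we therefore have, for all $r$,
\[
G^N(r,t)\leq(1+\ee/3)(G^1(r,t)+\ee/8)\leq G^1(r,t)+\ee.
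\]
The second coupling gives $G^N(r,t)\geq G^1(r,t)-\ee$ in the same way. This proves \eqref{eq:dkw} with $G^1$ in place of $G$. Letting $N\to\infty$ and using Theorem \ref{th:general}, we see that $G^1=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
(a) Let $X$ be constant and let $\mu_0$ have a positive density on $[0,1]$. Then (i) holds, $\g_s$ being the quantile of order $1-\e^{-s}$, and $G(r,t)=\min(1,\e^t\mu_0((r,1]))$.

Put $p=\e^{-t}/2$, $p'=\e^{-t}(1/2+3\ee)$ and $r=1-p$. Let $\mu_0$ be uniform. Let $\mu_0'$ give mass $p'$ to $(r,1]$ and be uniform on each side of $r$. The corresponding values of $G(r,t)$ are $1/2$ and $1/2+3\ee$. The relative entropy between the laws $\P'$ and $\P$ of the two particle systems is at most that of their initial samples, hence at most
\[
N\frac{(p'-p)^2}{p(1-p)}\leq36N\e^{-t}\ee^2.
\]
By the Bretagnolle--Huber inequality \cite[Section 2.4]{Tsy}, $\P(A)+\P'(A^c)\geq\frac12\exp(-36N\e^{-t}\ee^2)$ for every event $A$. With $A=\{|G^N(r,t)-1/2|>\ee\}$, we see that one of the two initial laws has the required property.

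(b) Let $X$ jump from $x$ to $-x$ at rate $1+\max(-x,0)$. This rate is continuous and $|X|$ is constant, so $X$ is Feller. If $\mu_0$ is carried by $(0,\infty)$, the crossing time of $\g\equiv0$ is the first jump time. Hence (i) holds and $\mu_t=\mu_0$ for all $t$. The point is that the negative excursions from a large $x$ are too short to be noticed by the selection.

Let $A_N=\{x:|x|>N^2\}$. Choose $\mu_0$ with a tail so heavy that $\pi_N:=\mu_0(A_N)\geq\max(\sqrt{a_N},N^{-1/3})$ for large $N$. Since $P_s\1_{A_N}=\1_{A_N}$, \eqref{eq:mean} gives
\[
\e^{-t}\,\E\mu^N_t(A_N)=\pi_N-\int_0^t\e^{-s}\,\P(m^N_s\in A_N)\,ds.
\]
For $x>0$ we have $p_s(x,\{-x\})\leq1/(2+x)$. Therefore
\[
\P(m^N_s<-N^2)\leq N\,\E\mu^N_s((-\infty,-N^2))\leq\e^s\pi_N/N.
\]
Once $\e^t\pi_N\leq1/2$, Proposition \ref{prop:conc} gives, for $s\leq t$,
\[
\P(m^N_s>N^2)\leq\P(\mu^N_s(A_N)=1)\leq2\exp(-N\e^{-2t}/16).
\]
Thus $\E\mu^N_t(A_N)=(\e^t+o(1))\pi_N$. By Proposition \ref{prop:conc} with $\ee=N^{-2/5}$ and the Borel--Cantelli lemma, the same holds almost surely for $\mu^N_t(A_N)$. On the other hand, $\mu_t(A_N)=\pi_N$. So $2\n{G^N(\cdot,t)-G(\cdot,t)}\geq(\e^t-1+o(1))\pi_N$, and $\pi_N/a_N\to\infty$.
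\end{proof}

\section{Fluctuations of the $N$-BMP}\label{sec:clt}

\subsection{Adaptive barriers}

\begin{proof}[Proof of the convergence in Theorem \ref{th:clt}]
\textit{Step 1. The Gaussian family.}
For one family of the $(1,\dd)$-BMP, consider the variables $\chi_{t_j}(r_j)$, $j\leq k$, and $\chi_s(-\infty)$, for $s$ in a countable dense subset of $[0,T]$. Their moments are bounded uniformly in $\dd$, so their covariances converge along some sequence of meshes. For each $N$, choose $\dd=\dd_N\leq1/N$ in this sequence.

Fix $\ee>0$ and a sign $\pm$, and take a BMP with $n=\lfloor N\pm3\ee\sqrt N\rfloor$ families. Let $h$ be Lipschitz on $[0,T]$ with $h(0)=0$, extended as a constant after $T$. Then $b=1+h/\sqrt N$ is admissible for large $N$. We call the corresponding $(b,\dd)$-BMP the \emph{$h$-system}. All these systems are built from the same BMP and the same labels. Put
\[
\eta^h_N(r,t)=\frac1{\sqrt N}\sum_{i\leq n}\big(\chi^{h,i}_t(r)-\E\chi^{h,i}_t(r)\big),\qquad\zeta^h_N(s)=\eta^h_N(-\infty,s).
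\]
Apply \eqref{eq:local} with $v=40\kappa$ and sum over intervals of length $\kappa$. For every $y>0$, this gives
\begin{equation}\label{eq:equi}
\lim_{\kappa\downarrow0}\limsup_{N\to\infty}\P\Big(\sup_{s,s'\leq T,\ |s-s'|\leq\kappa}|\zeta^h_N(s)-\zeta^h_N(s')|>y\Big)=0.
\end{equation}
By Lyapunov's central limit theorem and \eqref{eq:equi}, $((\eta^0_N(r_j,t_j))_j,\zeta^0_N)$ converges in law to a centred Gaussian family $(\eta,\zeta)$, with $\zeta$ continuous. Its law depends neither on $\ee$ nor on the sign. Write $D_j=D_{r_j,t_j}$. Since $D_j$ is Lipschitz,
\[
V_N:=\big(\eta^0_N(r_j,t_j)+D_j(-\zeta^0_N)\big)_j\longrightarrow V:=\big(\eta_j+D_j(-\zeta)\big)_j\quad\text{in law.}
\]

\noindent\textit{Step 2. The noise does not depend on $h$.}
We use Loynes' argument. Let $\sigma,\sigma'$ be the killing times of one lineage in the $h$-system and in the $0$-system. Put $q_m=\Q(\sigma=m\dd)$ and $q'_m=\Q(\sigma'=m\dd)$. If $\sigma\wedge\sigma'=m\dd$, then the lineage is killed at that time in the system with the higher threshold. Hence $\Q(\sigma\wedge\sigma'=m\dd)\leq\max(q_m,q'_m)$. For $t\leq T$, it follows that
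\begin{align*}
\Q(\{\sigma>t\}\triangle\{\sigma'>t\})&=2\,\Q(\sigma\wedge\sigma'\leq t)-\Q(\sigma\leq t)-\Q(\sigma'\leq t)\\
&\leq\sum_{m\dd\leq t}|q_m-q'_m|=O(N^{-1/2}).
\end{align*}
By \eqref{eq:moment} with $p=2$, we get $\eta^h_N(r,t)-\eta^0_N(r,t)\to0$ in $L^2$ for each $(r,t)$. Together with \eqref{eq:equi}, this gives $\n{\zeta^h_N-\zeta^0_N}\to0$ in probability.

Let $\Y^h$ be the living configuration of the $h$-system. Using Lemma \ref{lem:det}, $G^1=G$ and $\dd\leq1/N$, we obtain
\begin{align}
\frac{\#\Y^h_s-N}{\sqrt N}&=\pm3\ee+h(s)+\zeta^0_N(s)+o_\P(1),\quad\text{uniformly in }s\leq T,\label{eq:size}\\
\frac{\Y^h_{t_j}((r_j,\infty))-NG(r_j,t_j)}{\sqrt N}&=\pm3\ee\,G(r_j,t_j)+D_j(h)+\eta^0_N(r_j,t_j)+o_\P(1).\label{eq:tail}
\end{align}

\noindent\textit{Step 3. Choosing $h$ along the way.}
By Step 1, there are $A\in\ee\mathbb N$ and $\kappa=T/M$, with $M$ an integer, such that the following event has probability at least $1-\ee$ for large $N$: $\n{\zeta^0_N}\leq A$, and $\zeta^0_N$ oscillates by at most $\ee$ on every interval of length $2\kappa$.

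Let $[y]$ be a point of $\ee\mathbb Z\cap[-A,A]$ nearest to $y$. Define a random function $H$, affine on each interval $[m\kappa,(m+1)\kappa]$, by
\[
H(0)=0,\qquad H((m+1)\kappa)=-[\zeta^0_N(m\kappa)],\quad0\leq m<M.
\]
On the above event, $\n{H+\zeta^0_N}\leq2\ee$. The function $H$ takes its values in a finite set that does not depend on $N$. So \eqref{eq:size} and \eqref{eq:tail} hold with $h=H$. Moreover, $H|_{[0,(m+1)\kappa]}$ is known at time $m\kappa$, and the threshold of the $h$-system at a grid time $s$ depends only on $h|_{[0,s]}$. So Proposition \ref{prop:couple} applies to $\Y^H$.

Take the sign $+$. For large $N$, with probability at least $1-2\ee$, we have $\#\Y^H_s\geq N$ on $[0,T]$ by \eqref{eq:size}. On the same event, by \eqref{eq:tail} and the Lipschitz property of $D_j$,
\[
\sqrt N\,(G^N-G)(r_j,t_j)\leq V_{N,j}+6\ee\quad\text{for all }j.
\]
The sign $-$ gives, in another coupling, the lower bound $V_{N,j}-6\ee$. Since $V_N\to V$ in law in both cases and $\ee$ is arbitrary, the joint distribution functions converge to that of $V$ at its continuity points.
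\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{th:clt}(a)]
Let $\sigma_\dd$ be the killing time for $b\equiv1$ and mesh $\dd$. For $s\leq t$, \eqref{eq:mesh} gives
\[
\Q(\sigma_\dd>t,\ X_s<\g_s)\leq\e^{-s}\mu^{1,\dd}_s((-\infty,\g_s))\longrightarrow\e^{-s}\mu_s((-\infty,\g_s))=0\qquad(\dd\downarrow0).
\]
By Lemma \ref{lem:count} for $\g$ and right-continuity, $\{\tau_\g<t\}$ is covered by countably many events $\{X_s<\g_s\}$ with $s\leq t$. Approximating this union by finite unions, we get $\Q(\sigma_\dd>t,\,\tau_\g\leq t)\to0$. Since $\Q(\sigma_\dd>t)\to\e^{-t}=\Q(\tau_\g>t)$, it follows that $\Q(\{\sigma_\dd>t\}\triangle\{\tau_\g>t\})\to0$. By \eqref{eq:moment}, $\chi_t(r)\to\chi^\g_t(r)$ in $L^2$, which identifies the covariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}(b)]
\textit{Step 1. An optimal stopping problem.}
For Brownian motion, $\mu P_s((r,\infty))=\E_r[\mu((W_s,\infty))]$. For a stopping time $\rho\leq t$ of $W$, put
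\[
J_b(\rho)=\E_r\left[\e^\rho b(t-\rho)\1_{\{\rho<t\}}+\e^tb(0)G(W_t,0)\1_{\{\rho=t\}}\right].
\]
The recursion defining $G^{b,\dd}$ is the dynamic programming equation for minimizing $J_b(\rho)$ subject to $t-\rho\in\dd\mathbb Z_+$. Rounding stopping times upwards shows that $G^b(r,t)=\inf_\rho J_b(\rho)$ for continuous $b$. If $h(0)=0$, then
\begin{equation}\label{eq:lin}
J_{1+ah}(\rho)=J_1(\rho)+a\,\E_r[\e^\rho h(t-\rho)].
\end{equation}
By continuity of the paths and of $\g$, we have $\beta_s=\delta_{\g_s}$, and \eqref{eq:duhamel} becomes
\[
G(r,t)=\E_r\Big[\e^tG(W_t,0)-\int_0^t\e^s\1_{\{W_s<\g_{t-s}\}}\,ds\Big].
\]
This holds at every point $(r,t)$. The strong Markov property at $\rho$ then gives
\begin{equation}\label{eq:gap}
J_1(\rho)-G(r,t)=\E_r\Big[\e^\rho\big(1-G(W_\rho,t-\rho)\big)\1_{\{\rho<t\}}+\int_0^\rho\e^s\1_{\{W_s<\g_{t-s}\}}\,ds\Big].
\end{equation}
The function $G$ is continuous on $\R\times(0,\infty)$, because $\mu_s$ is weakly continuous and has no atoms. By the support theorem for Brownian motion, $\mu_s$ charges every interval above $\g_s$. So $G(x,s)<1$ if and only if $x>\g_s$. In particular, $J_1(\rho^*)=G(r,t)$.

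\smallskip\noindent\textit{Step 2. Stability of the minimizer.}
Since $r>\g_t$, we have $\rho^*>0$. For rational $0<s'<s''<t$, the minimum of $W_s-\g_{t-s}$ over $[s',s'']$ is the sum of $W_{s'}$ and an independent variable, so it is almost surely non-zero. Hence, almost surely on $\{\rho^*<t\}$, the open set $\{s<t:W_s<\g_{t-s}\}$ accumulates at $\rho^*$ from the right.

Suppose that $J_1(\rho_m)\to G(r,t)$. Along a subsequence, both non-negative terms in \eqref{eq:gap} tend to $0$ almost surely. The first forces $\liminf\rho_m\geq\rho^*$, since $s\mapsto1-G(W_s,t-s)$ is continuous and positive on $[0,\rho^*)$. The second forces $\limsup\rho_m\leq\rho^*$. Thus $\rho_m\to\rho^*$ in probability.

\smallskip\noindent\textit{Step 3. The derivative.}
Using $\rho^*$ in \eqref{eq:lin} gives $D_{r,t}(h)\leq\E_r[\e^{\rho^*}h(t-\rho^*)]$. Conversely, choose $\rho_a$ with $J_{1+ah}(\rho_a)\leq G^{1+ah}(r,t)+a^2$. Then $J_1(\rho_a)\to G(r,t)$, so $\rho_a\to\rho^*$ in probability. Since $J_1(\rho_a)\geq G(r,t)$,
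\[
\frac{G^{1+ah}(r,t)-G(r,t)}a\geq\E_r[\e^{\rho_a}h(t-\rho_a)]-a\longrightarrow\E_r[\e^{\rho^*}h(t-\rho^*)].
\]
So $D_{r,t}$ is the stated linear functional, and the limit is centred Gaussian. By (a), its variance at $(r,t)$ is that of
\[
\chi^\g_t(r)-\int\e^s\chi^\g_{t-s}(-\infty)\,\P_r(\rho^*\in ds).
\]
On the event that the initial particle neither branches nor is killed before $t$, the integral is constant, while $\chi^\g_t(r)$ takes each of the values $0$ and $1$ with positive probability. The variance is therefore positive.
\end{proof}

\appendix

\section{A chaining estimate for random measures}

\begin{lemma}\label{lem:chain}
Let $\xi_1,\dots,\xi_n$ be independent copies of a random finite measure $\xi$ on $\R$. Suppose that there are $K>0$ and a measure $\pi$ of mass at most $v$ such that
\[
\E[\xi(A)\,\xi(\R)^{p-1}]\leq p!\,K^{p-1}\pi(A)
\]
for all Borel sets $A$ and integers $p\geq1$. Then, for $0<\ee\leq v$,
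\[
\P\Big(\sup_{r\geq-\infty}\Big|\frac1n\sum_{i\leq n}\xi_i((r,\infty))-\E\xi((r,\infty))\Big|>\ee\Big)\leq C\exp\Big(-\frac{cn\ee^2}{Kv}\Big).
\]
\end{lemma}

\begin{proof}
Enlarge $\pi$ so that its mass is $v$. Dividing $\xi,\pi,K,\ee$ by $v$, we may assume that $v=1$. Transport $\xi$ and $\pi$ by the kernel that sends $x$ to the uniform law on $[\pi((-\infty,x)),\pi((-\infty,x])]$. This preserves the hypothesis and turns $\pi$ into Lebesgue measure on $[0,1]$. For each $r$, the variable $\xi((r,\infty))$ is almost surely the mass given by the new measure to $(\pi((-\infty,r]),1]$. As the supremum can be taken over rational $r$, we may assume that $\pi$ is Lebesgue measure on $[0,1]$.

For an interval $I$, we have $\E\xi(I)^p\leq p!\,K^{p-1}|I|$. Bernstein's inequality \cite[Theorem 2.10 and Corollary 2.11]{BLM} gives
\[
\P\Big(\Big|\frac1n\sum_{i\leq n}\xi_i(I)-\E\xi(I)\Big|>y\Big)\leq2\exp\Big(-\frac{ny^2}{2K(2|I|+y)}\Big).
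\]
Choose $J$ with $\ee/4<2^{-J}\leq\ee/2$, and put $y_j=2^{-j/4}\ee/20$ for $0\leq j\leq J$. Then $y_j\leq2^{-j}$ and $\sum_jy_j\leq\ee/2$. The probability that, for some $j\leq J$, some dyadic interval of length $2^{-j}$ has a deviation larger than $y_j$ is at most
\[
\sum_{j\geq0}2^{j+1}\exp\Big(-\frac{2^{j/2}n\ee^2}{2400K}\Big).
\]
This is at most $C\exp(-cn\ee^2/K)$ if $n\ee^2\geq K$, and the lemma is trivial otherwise. Outside this event, every interval $(m2^{-J},1]$ has a deviation of at most $\ee/2$, being a disjoint union of dyadic intervals of distinct lengths. By monotonicity and $\E\xi(I)\leq|I|$, passing to an arbitrary left endpoint costs at most $2^{-J}\leq\ee/2$.
\end{proof}

\end{document}
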